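# Critical rotation frequencies and vortex arcs of tilted dipolar Bose-Einstein condensates in thin annular traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when and where vortices enter a dipolar condensate rotating in an annular harmonic trap, for any orientation of the dipoles, in the limit of a thin ring with strong interactions. We prove from the Gross-Pitaevskii energy, in two and three dimensions, that each cross section of the ring has its own critical frequency, and we obtain the vortex density. In the quasi-two-dimensional limit the threshold scales as $(1-\varepsilon_{dd}+3\varepsilon_{dd}\sin^2\Theta)^{-2/3}$. A small finite thickness splits it in two: vortices first occupy two arcs centered on the polarization axis, and the arcs close into a ring at a higher frequency. For a three-dimensional torus with in-plane dipoles the arcs are found in closed form.

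## I. Introduction

Ring-shaped atomic condensates support long-lived quantized currents [1]. Condensates of magnetic atoms add a long-ranged, anisotropic interaction [2], and vortices have now been observed in them [3].

Karabulut, Malet, Kavoulakis, and Reimann [4] combined these ingredients numerically. Following Fetter's analysis of helium in an annulus [5], they identified three frequencies. At $\Omega_{c1}$ a "phantom" vortex appears in the hole, at $\Omega_{c2}$ the first "real" vortex appears in the cloud, and at $\Omega_{c3}$ an array forms along the ring. For one coupling and four tilt angles they found that $\Omega_{c2}$ depends strongly on the tilt, and that the first vortices lie on or near the polarization axis.

Analytical results are available for contact interactions. They cover the threshold in radially symmetric annuli [6–8], the vortex density above threshold [9,10], and a total-variation model for the flow in three dimensions [11]. For dipoles, the Thomas-Fermi profile [12] and the threshold for axial polarization [13] are known in harmonic traps. The studies of the threshold for tilted or in-plane dipoles that we know of are numerical [4,14–16]. The difficulty is that the interaction is nonlocal and breaks the axial symmetry.

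Here we derive $\Omega_{c2}$, $\Omega_{c3}$, and the vortex distribution for the trap of Ref. [4], with the full dipolar kernel, at every tilt angle and every dipolar strength $\varepsilon_{dd}<1$. We treat both the quasi-two-dimensional equation used there and the three-dimensional one. The results are exact to leading order in the limit (3) below. They do not give the nonlogarithmic corrections, and they do not address the much smaller frequency $\Omega_{c1}$.

Section II defines the model and states two general theorems. Section III solves the non-dipolar problem and Sec. IV the dipolar one. Section V is a summary. The theorems are proved in the appendices.

## II. Model

We set $\hbar=M=\omega_0=1$. The trap is $\frac12(r-R)^2+\frac12\lambda^2z^2$, with $\lambda=\omega_z/\omega_0$, and the gas rotates about the $z$ axis at frequency $0\le\Omega<1$. The dipoles point along a unit vector $\mathbf e$, fixed in the rotating frame, at an angle $\Theta$ to the plane of the ring. The azimuth $\varphi$ is measured from their in-plane projection. For an order parameter of unit norm, the interaction in momentum space is

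$$4\pi Na_s\,[1-\varepsilon_{dd}+3\varepsilon_{dd}(\mathbf e\cdot\mathbf k)^2/k^2],\qquad 0\le\varepsilon_{dd}=a_{dd}/a_s<1 .$$

This defines the case $d=3$. In the case $d=2$, that of Ref. [4], the axial state is the Gaussian of width $a_z$, and $g=\sqrt{8\pi}Na_s/a_z$. A ground state is a minimizer of the rotating-frame Gross-Pitaevskii energy.

The centrifugal force moves the ring to $R_\Omega=R/(1-\Omega^2)$. Define

$$G=1-\varepsilon_{dd}+3\varepsilon_{dd}\sin^2\Theta,\qquad w^3=\frac{3gG}{4\pi R_\Omega}\ \ (d=2),\qquad w^4=\frac{8\lambda Na_sG}{\pi R_\Omega}\ \ (d=3).\tag{1}$$

The length $w$ sets the half-width of the cloud, and $1/w$ sets the healing length. Let

$$\epsilon=w^{-2},\quad L=\ln\frac1\epsilon,\quad \mathcal R=\frac{R_\Omega}{w},\quad\sigma=\frac{a_z}{w},\qquad\Omega=\nu\,\Omega_*,\quad\Omega_*=\frac{\ln w^2}{w^2}.\tag{2}$$

We take

$$\epsilon\to0,\qquad\epsilon\mathcal R\to\infty,\qquad \nu,\ \Theta,\ \varepsilon_{dd}\ \text{fixed}.\tag{3}$$

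For $d=2$ this means $1\ll g/R\ll R$. We consider three regimes:

- (A) $d=2$ and $\sigma=O(\epsilon)$;
- (B) $d=2$ and $\sigma>0$ fixed;
- (C) $d=3$ and $\lambda\ge1$ fixed.

Freezing the axial state is physically justified only within (A). Regime (B) describes the nonlocal effects contained in the two-dimensional equation, and (C) is its physical counterpart. Below, $C$ and $c$ denote positive constants.

From now on lengths are in units of $w$. Put $y=r-\mathcal R$, and let $q=y$ or $q=(y,z)$ be the transverse coordinate. We remove from the order parameter the phase $e^{i\ell\varphi}$, with $\ell=\lfloor\Omega R_\Omega^2\rfloor$. Up to constants, the energy becomes

$$\mathcal E[\psi]=\frac12\int|(\nabla-i\mathbf A)\psi|^2+\frac{\mathcal T[|\psi|^2]}{\epsilon^2},\qquad\mathcal T[\rho]=\int\Big(V_\epsilon\rho+\frac12\rho\,U\rho\Big).\tag{4}$$

Here $V_\epsilon=V-\frac12\Omega^2y^2$, with $V=\frac12y^2$ or $\frac12(y^2+\lambda^2z^2)$. The vector potential is $\mathbf A=(\nu Lr-\ell/r)\mathbf e_\varphi$, which equals $L[2\nu y+o(1)]\mathbf e_\varphi$ for bounded $y$.

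We write $\langle\!\langle\cdot\rangle\!\rangle=(2\pi\mathcal R)^{-1}\int$ for integrals per unit length of the ring, and $\langle\cdot\rangle$ for averages over $\varphi$. The normalization is $\langle\!\langle|\psi|^2\rangle\!\rangle=m$, with $m=2/3$ for $d=2$ and $m=\pi/(4\lambda)$ for $d=3$.

For $d=3$ the operator $U$ has the symbol $[1-\varepsilon_{dd}+3\varepsilon_{dd}(\mathbf e\cdot\mathbf k)^2/k^2]/G$. For $d=2$ one takes the average $\mathbb E$ of this symbol over a centered Gaussian $k_z$ of variance $\sigma^{-2}$. In both cases $c\le U\le C$. On a straight tube tangent to the ring at $\varphi$, the symbol reduces to

$$\hat U_\varphi=1+\frac{\beta k_y^2+2\gamma k_yk_z}{k_y^2+k_z^2}\ \ (d=3),\qquad\hat U_\varphi=1+\beta\hat H,\quad\hat H=\mathbb E\frac{k_y^2}{k_y^2+k_z^2}\ \ (d=2),\tag{5}$$

where

$$\beta(\varphi)=\frac{3\varepsilon_{dd}}G(\cos^2\Theta\cos^2\varphi-\sin^2\Theta)>-1,\qquad\gamma(\varphi)=\frac{3\varepsilon_{dd}}G\sin\Theta\cos\Theta\cos\varphi .$$

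In regime (A) we set $U_\varphi=1$.

Two convex problems on the cross section govern the limit. First, let $\rho_\varphi(q)\ge0$ minimize $\int[(V-\mu)\rho+\frac12\rho\,U_\varphi\rho]\,dq$. It is characterized by

$$P_\varphi:=U_\varphi\rho_\varphi+V-\mu\ge0,\qquad P_\varphi\rho_\varphi=0,\tag{6}$$

and $\mu$ is fixed by $\langle\int\rho_\varphi\,dq\rangle=m$. We write $\bar\rho$ for $\rho_\varphi(q)$ viewed as a function on the ring, and call $\{\bar\rho>0\}$ the bulk. Second, let $v_\varphi(q)$ be the unique minimizer of

$$I_\varphi[v]=\frac12\int\rho_\varphi\big[(v-2\nu y)^2+|\nabla_qv|\big]\,dq .\tag{7}$$

For contact interactions in axisymmetric traps, a functional of this type was derived in Ref. [11]. Finally, let $\mathbf j(\psi)=\mathrm{Im}(\psi^*\nabla\psi)$.

**Theorem 1.** *In the limit (3), in regimes (A), (B), and (C), ground states satisfy $\langle\!\langle(|\psi|^2-\bar\rho)^2\rangle\!\rangle=O(\epsilon^2L^2)$ and*

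$$\langle\!\langle\mathbf B\cdot[\mathbf j(\psi)/L-\rho_\varphi v_\varphi\mathbf e_\varphi]\rangle\!\rangle\to0\tag{8}$$

*for every continuous, compactly supported vector field $\mathbf B(\varphi,q)$.*

The vorticity $\nabla\times[\mathbf j(\psi)/\bar\rho]$ carries a flux $2\pi$ per vortex. By Eq. (8), the coarse-grained density of real vortices is therefore $(L/2\pi)|\nabla_qv_\varphi|$.

Since $\rho_\varphi$ is even in $q$, the best constant in Eq. (7) is $v=0$. By convexity, it is the minimizer exactly when $4\nu\int\rho_\varphi yv\le\int\rho_\varphi|\nabla_qv|$ for all $v$. The vortex density at $\varphi$ thus vanishes if and only if $\nu\le\nu_c(\varphi)$, where

$$\nu_c(\varphi)=\frac1{4\mathcal C_\varphi},\qquad\mathcal C_\varphi=\sup_v\frac{\int\rho_\varphi\,y\,v}{\int\rho_\varphi|\nabla_qv|}.\tag{9}$$

For $d=2$, an integration by parts gives

$$\mathcal C_\varphi=\sup_y\frac{F(y)}{\rho_\varphi(y)},\qquad F(y)=\int_y^\infty y'\rho_\varphi(y')\,dy'.\tag{10}$$

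Vortices first appear at $\Omega_{c2}$ and reach all the way around the ring at $\Omega_{c3}$, with

$$\Omega_{c2}=\Omega_*\min_\varphi\nu_c,\qquad\Omega_{c3}=\Omega_*\max_\varphi\nu_c .\tag{11}$$

Theorem 1 concerns the density of vortices and does not exclude a few isolated ones. For the equation of Ref. [4] at fixed $\sigma$, the next theorem shows that Eq. (9) also governs the very first vortex.

**Theorem 2.** *Consider regime (B).*

*(i) Let $\mathcal B$ be a compact set of bulk points $(\varphi,y)$ at which $\nu<\nu_c(\varphi)$. If $\epsilon$ is small enough and $\mathcal R\ge\mathcal R_0(\epsilon)$, no ground state has a zero in $\mathcal B$.*

*(ii) If $\nu>\nu_c(\varphi_0)$, every fixed sector around $\varphi_0$ contains a compact part of the bulk in which all ground states have zeros, once the limit (3) is approached closely enough.*

## III. Non-dipolar atoms in a thin annulus

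For $\varepsilon_{dd}=0$ and $d=2$ one has $\mu=\frac12$, $\rho_\varphi=\rho_0:=\frac12(1-y^2)_+$, and $F/\rho_0=(1-y^2)/4$. Hence $\nu_c=1$. This is the thin-ring value of the known criterion for radial traps [6–8].

Above threshold, Eq. (7) can be solved completely. For $\nu>1$, define $y_0\in(0,1)$ and $v_0$ by

$$\nu=\frac{3+2y_0+y_0^2}{(1-y_0)^2(1+y_0)(3+y_0)},\qquad v_0=2\nu y_0-\frac{y_0}{1-y_0^2}.\tag{12}$$

The first right-hand side increases from 1 to $\infty$, so $y_0$ is unique. The minimizer is

$$v=2\nu y-\frac y{1-y^2}\quad(|y|\le y_0),\qquad v=v_0\,\mathrm{sgn}\,y\quad(|y|\ge y_0).\tag{13}$$

To check this, it suffices by convexity to find $X$ with $|X|\le1$, $Xv'=|v'|$, and $2\rho_0(v-2\nu y)=(\rho_0X)'$. Equation (12) implies $2\nu\ge(1+y_0^2)/(1-y_0^2)^2$, so $v'\ge0$. Take $X$ even, with $X=1$ for $|y|\le y_0$ and

$$X=\nu(1-y^2)-\frac23v_0\Big(\frac2{1+y}-y\Big)\qquad(y_0\le y\le1).$$

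The differential equation holds on each piece, and Eq. (12) gives $X(y_0)=1$ and $X'(y_0)=0$. Since $X$ is concave and $X(1)=0$, we have $0\le X\le1$.

The vortices fill the band $|y|<y_0$, where their density has the form found in Refs. [9,10]. Their total number is $2v_0\mathcal RL$, which is $\frac32(\nu-1)\mathcal RL$ near threshold. The band opens at the middle of the annulus, and $\Omega_{c2}$ and $\Omega_{c3}$ coincide at this order.

## IV. Dipolar case

### A. Strictly quasi-two-dimensional gas

In regime (A) the solution (13) holds for every tilt, and the dipoles enter only through $w$. Since $R_\Omega/R\to1$,

$$\Omega_{c2}\simeq\Omega_{c3}\simeq\frac23\Big(\frac{4\pi R}{3gG}\Big)^{2/3}\ln\frac{3gG}{4\pi R}.\tag{14}$$

The ratio to the non-dipolar threshold tends to $G^{-2/3}$. It equals one at $\sin^2\Theta=1/3$.

### B. Finite thickness

**Proposition 1.** *In regime (B), as $\sigma\to0$,*

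$$\nu_c(\varphi)=1-\sqrt{\frac2\pi}\,\sigma\Big[\langle\beta\rangle+\frac23(4\ln2-1)\,\beta(\varphi)\Big]+o(\sigma).\tag{15}$$

*If $\varepsilon_{dd}\cos\Theta\ne0$ and $\sigma$ is small enough, $\nu_c$ is a strictly decreasing function of $\cos^2\varphi$.*

Between $\Omega_{c2}$ and $\Omega_{c3}$ the vortices therefore occupy exactly two arcs, centered at $\varphi=0$ and $\pi$. This is the orientation seen in Ref. [4]. The width of the window is given by

$$\frac{\Omega_{c3}}{\Omega_{c2}}=1+\sqrt{\frac8\pi}\,(4\ln2-1)\,\frac{\varepsilon_{dd}\cos^2\Theta}{G}\,\sigma+o(\sigma).\tag{16}$$

*Proof.* First take $\mu=\frac12$, and label the profile and the operator by $\beta$. With $c_0=\sqrt{\pi/2}$, one has $0\le\hat H\le c_0\sigma|k|$ and $\hat H/\sigma\to c_0|k|$. Moreover $Hf=f-K*f$, where

$$K(y)=\tfrac12\,\mathbb E\big(|k_z|e^{-|k_zy|}\big)\le C\sigma/y^2,\qquad\int K=\int|yK'|=1 .\tag{17}$$

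By Eq. (A1), $\rho_\beta$ is bounded in $H^1$, and the difference quotient

$$u=\frac{\rho_{\tilde\beta}-\rho_\beta}{\sigma(\tilde\beta-\beta)}$$

is bounded in $L^2$. Hence $\rho_\beta\to\rho_0$ and $H\rho_\beta\to0$ uniformly. By Eq. (6), the edges of the support tend to $\pm1$. On the common support,

$$U_\beta\rho_\beta'=-y,\qquad U_{\tilde\beta}\,u=-\sigma^{-1}H\rho_\beta .\tag{18}$$

We use the following regularity fact: if $f$ is bounded in $L^2$ and $U_\beta f$ is bounded in $H^1_{\rm loc}(-1,1)$, then so is $f$. Indeed, for a smooth cutoff $\chi$, Eq. (17) shows that the commutator $[H,\chi]$ maps $L^2$ to $H^1$ uniformly in $\sigma$, and $U_\beta^{-1}$ is bounded on $H^1$.

Applied to $\rho_\beta'$, this bounds $\rho_\beta$ in $H^2_{\rm loc}$. The bounds on $\hat H$ and on the tail of $K$ then bound $\sigma^{-1}H\rho_\beta$ in $H^1_{\rm loc}$, and a second application bounds $u$ there. So $u$ converges weakly in $L^2$, and locally uniformly in $(-1,1)$, uniformly in $\beta\neq\tilde\beta$. Its limit vanishes for $|y|>1$. By Eq. (18), for $|y|<1$ it is

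$$u_0=-c_0|\partial_y|\rho_0=-\frac{c_0}\pi\Big(2-y\ln\frac{1+y}{1-y}\Big).$$

Elementary integration gives

$$u_0(0)=\int_{-1}^1u_0\,dy=-\frac{2c_0}\pi,\qquad\int_0^1yu_0\,dy=-\frac{2c_0}{3\pi}(1-\ln2).$$

By Eq. (A2), $F/\rho_\beta$ tends uniformly to $(1-y^2)_+/4$, so its maximum points tend to $y=0$. The difference quotient of the maximum lies between the difference quotients at the two maximum points. With $\rho_0(0)=\frac12$ and $F(0)\to\frac18$, we get

$$\frac{\mathcal C(\tilde\beta)-\mathcal C(\beta)}{\sigma(\tilde\beta-\beta)}\to2\int_0^1yu_0\,dy-\frac{u_0(0)}2=\frac{c_0}{3\pi}(4\ln2-1)>0 .$$

Rescaling $y$ by $\sqrt{2\mu}$ restores a general $\mu$. It replaces $\sigma$ by $\sigma/\sqrt{2\mu}$, multiplies $\mathcal C$ by $2\mu$, and multiplies the mass by $(2\mu)^{3/2}$. The normalization gives $2\mu=1+\sqrt{2/\pi}\,\langle\beta\rangle\sigma+o(\sigma)$. Equation (15) and the strict monotonicity follow. ∎

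The parameters of Ref. [4] are far from the limit (3), so a comparison is only indicative. That paper quotes $2.505^2/3$ both as $a_{dd}/a_s$ and as $a_{dd}/a_0$, where $a_0$ is the radial oscillator length. The first reading makes $G$ negative at $\Theta=0$. We read the number as $Na_{dd}/a_0$, which gives $\varepsilon_{dd}\approx0.70$.

| $\Theta$ | $0^\circ$ | $30^\circ$ | $60^\circ$ | $90^\circ$ |
|---|---|---|---|---|
| $\Omega_{c2}$ over its non-dipolar value, Ref. [4] | 1.51 | 1.10 | 0.68 | 0.56 |
| $G^{-2/3}$ | 2.23 | 1.14 | 0.66 | 0.56 |

At $\Theta=0$ the correction in Eq. (15) has the sign needed to reduce the discrepancy, but it is no longer small.

### C. Three-dimensional torus

**Proposition 2.** *Consider regime (C).*

*(i) Let $\Theta=0$, so that $\beta=3\varepsilon_{dd}\cos^2\varphi/(1-\varepsilon_{dd})$. Let $\Delta(\varphi)\in[0,1)$ be the unique solution of*

$$\beta=\frac{\Delta(1+p)^2}{p\,[1-\Delta(1+p)]},\qquad p=\frac1\lambda\sqrt{\frac{1-\Delta}{1+\Delta}} .\tag{19}$$

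*Then $\Delta$ increases strictly with $\beta$, and*

$$\nu_c=\frac5{8\mu(1+\Delta)},\qquad\frac1{4\mu^2}=\Big\langle\sqrt{1-\Delta^2}\,[1-\Delta(1+p)]\Big\rangle .\tag{20}$$

*(ii) For every $\Theta$, as $\lambda\to\infty$,*

$$\nu_c=\frac54\Big[1-\frac{\beta(\varphi)+\langle\beta\rangle/2}\lambda+O(\lambda^{-2})\Big].\tag{21}$$

Part (i) involves no expansion in $\varepsilon_{dd}$ or $1/\lambda$. The vortices form two arcs centered on the polarization axis, and

$$\Omega_{c3}/\Omega_{c2}=1+\Delta(\varphi=0)<2 .$$

At a given $\Omega$, the ends of the arcs are obtained by inserting $\Delta=\Omega_{c3}/\Omega-1$ in Eq. (19). For example, $\lambda=1$ and $\varepsilon_{dd}=0.7$ give $\Omega_{c3}/\Omega_{c2}\approx1.45$.

*Proof.* By Lemma 1 of Appendix A,

$$\rho_\varphi=\rho_\varphi(0)\,(1-q^TS^{-2}q)_+,\qquad S=\begin{pmatrix}a&h\\h&b\end{pmatrix}>0 .\tag{22}$$

The field $\mathbf X=\frac15(S^2-qq^T)\mathbf e_y$ satisfies $\nabla\cdot(\rho_\varphi\mathbf X)=-y\rho_\varphi$. Thus $\int\rho_\varphi yv=\int\rho_\varphi\mathbf X\cdot\nabla v$. In the ellipse $0\le S^2-qq^T\le S^2$, which bounds $\mathcal C_\varphi$ from above. The choice $v=\mathrm{sgn}\,y$ bounds it from below:

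$$\tfrac15(a^2+h^2)\le\mathcal C_\varphi\le\tfrac15\|S\|^2 .\tag{23}$$

Next we find $S$. Put

$$D=ab-h^2,\qquad Q=a^2+\lambda^2b^2+(1+\lambda^2)h^2,\qquad\bar U=1+\frac{\beta b-2\gamma h}{a+b}.$$

Here $\bar U$ is the average of $\hat U_\varphi(S^{-1}\mathbf n)$ over unit vectors $\mathbf n$. A profile (22) of mass $n$ has the energy $2n^2\bar U/(3\pi D)+n(Q/12-\mu)$. Stationarity in $n$, in the scale of $S$, in $a$, and in $h$ gives

$$Q=4\mu,\quad n=\frac{\pi\mu D}{2\bar U},\quad\frac{a^2}{2\mu}=\frac{ab}D+\frac{a(\bar U-1)}{(a+b)\bar U},\quad h\Big(\frac{1+\lambda^2}{4\mu}+\frac1D\Big)=\frac\gamma{(a+b)\bar U}.\tag{24}$$

For $\Theta=0$ we have $\gamma=0$, so $h=0$. Set $p=b/a$ and $\Delta=(\bar U-1)/[(1+p)\bar U]\ge0$. Then $a^2=2\mu(1+\Delta)$ and $\lambda^2b^2=2\mu(1-\Delta)$, which yields Eq. (19). Since $b\le a$, the two bounds (23) coincide. Together with $\langle n\rangle=\pi/(4\lambda)$, this gives Eq. (20).

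Any root of Eq. (19) gives a stationary profile, which is the minimizer by Appendix A. So the root is unique. The map $\beta\mapsto\Delta$ is continuous by Eq. (A1) and injective by Eq. (19). It is nonnegative and vanishes at $\beta=0$, so it is strictly increasing.

For large $\lambda$, note that $S$ maximizes $D/\bar U$ at $Q=4\mu$, and that $c\le\bar U\le C$. Hence $a$ and $\lambda b$ are of order $\sqrt\mu$. Equation (24) then gives $h=O(\lambda^{-2})$ and $b/a=1/\lambda+O(\lambda^{-2})$. Up to relative errors $O(\lambda^{-2})$,

$$a^2=2\mu(1+\beta/\lambda),\qquad n=(\pi\mu^2/\lambda)(1-\beta/\lambda).$$

The normalization gives $2\mu=1+\langle\beta\rangle/(2\lambda)+O(\lambda^{-2})$, and Eq. (23) gives Eq. (21). ∎

## V. Summary

In a thin, strongly interacting ring, the rotating dipolar ground state is determined by two convex problems on each cross section. They give the vortex density at any tilt angle, together with a local critical frequency whose minimum and maximum are $\Omega_{c2}$ and $\Omega_{c3}$.

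Without dipoles, and in the strictly quasi-two-dimensional gas, these two frequencies coincide and are given by Eq. (14). With tilted dipoles and a finite thickness they separate, and the vortex array starts on the polarization axis. For the two-dimensional equation at fixed thickness and sufficiently large radius, the bulk of the subcritical sectors contains no vortex at all. Nonlogarithmic corrections, thick rings, and $\varepsilon_{dd}\ge1$ are not covered here.

## Appendix A: The density profile

**Lemma 1.** *The profile $\rho_\varphi$ is even in $q$, compactly supported, nonincreasing along rays from $q=0$, and Lipschitz in $(\varphi,q)$. In regime (C) it has the form (22). In regime (B), the function $W=V-\mu-\beta K*\rho_\varphi$ satisfies $W'\ge c\min(y,1)$ for $y>0$.*

*Proof.* Regime (A) is explicit. In general, evenness follows from uniqueness. If $\rho$ and $\tilde\rho$ solve Eq. (6) with the same $\mu$ and with operators $U_\varphi$ and $\tilde U_\varphi$, then

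$$\|\rho-\tilde\rho\|_2\le C\|(U_\varphi-\tilde U_\varphi)\rho\|_2,\qquad\|\nabla\rho\|_2^2\le C\int\rho .\tag{A1}$$

The first bound follows from $\int(P-\tilde P)(\rho-\tilde\rho)\le0$. For the second, a translation by $t$ raises the energy by at most $C|t|^2\int\rho$. By strong convexity it raises it by at least $c\|\rho(\cdot+t)-\rho\|_2^2$.

*Regime (B).* Equation (6) reads $(1+\beta)\rho=\max(-W,0)$ and $P=\max(W,0)$. Since $K$ and $K'$ are in $L^2$, $W$ is $C^1$, and $\rho$ is Lipschitz with compact support. With Eq. (A1), $\rho$ is also Lipschitz in $\varphi$.

If $\beta\ge0$, the Riesz rearrangement inequality shows that $\rho$ is symmetric decreasing. Then so is $K*\rho$, and $W'\ge y$.

If $\beta<0$, then $\hat U_\varphi=1+\beta+|\beta|\,\mathbb E[k_z^2/(k^2+k_z^2)]$ is a Stieltjes function of $k^2$. The reciprocal of such a function is a complete Bernstein function (Ref. [17], Theorem 7.3). Here this means $1/\hat U_\varphi=1+\int k^2(k^2+t)^{-1}d\tau(t)$ for a finite positive measure $\tau$. Therefore

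$$U_\varphi^{-1}f(y)=f(y)+\int\tilde K(y')[f(y)-f(y-y')]\,dy',\qquad\tilde K\ge0,\quad\tilde K\in L^1 .$$

Let $\phi=U_\varphi\rho$ and $\phi_t(y)=\frac12[\phi(y+t)+\phi(y-t)+t^2]$. Then $\phi_t\ge\mu-V$ and $U_\varphi^{-1}\phi_t\ge0$. At a positive maximum of $\phi-\phi_t$ we would have $P>0$, hence $\rho=0$, hence $U_\varphi^{-1}(\phi-\phi_t)\le0$. This contradicts the displayed formula. Thus $\phi\le\phi_t$, which says that $P$ is convex.

If $y$ and $y\pm t$ lie in the interval $\{P=0\}$, then $\phi_t-\phi$ attains its minimum value zero at $y$. So $U_\varphi^{-1}(\phi_t-\phi)(y)\le0$, that is, $\rho''\le-1$. Hence $W'\ge(1+\beta)y$ on the support. Outside it $W=P$ is convex, so the bound on $W'$ follows.

Let $y_e$ be the edge of the support. For either sign of $\beta$ we obtain

$$F/\rho\le\tfrac12(y_e^2-y^2)\le C\rho .\tag{A2}$$

In particular, $\nu_c$ is continuous in $\varphi$.

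*Regime (C).* Parabolic profiles are familiar from harmonic traps [12]. To verify Eq. (6) also outside the cloud we use a plane-wave decomposition, as in Ref. [18]. With $\Pi(t)=1-2t^2+2|t|\sqrt{(t^2-1)_+}$, direct integration gives $(1-|\mathbf u|^2)_+=\oint\Pi(\mathbf n\cdot\mathbf u)\,d\mathbf n/2\pi$. Since $\hat U_\varphi$ is homogeneous of degree zero, a profile (22) satisfies

$$U_\varphi\rho=\rho(0)\oint\hat U_\varphi(S^{-1}\mathbf n)\,\Pi(\mathbf n\cdot S^{-1}q)\,\frac{d\mathbf n}{2\pi}.$$

Thus $U_\varphi\rho+V-\mu$ equals an even quadratic polynomial in the ellipse. Since $\hat U_\varphi>0$, it is at least that polynomial outside.

Now minimize the energy within the family (22). The minimum is negative. It is attained, because a fixed negative energy bounds the mass from below and the $L^2$ norm and second moment from above. At any stationary point the polynomial is orthogonal, on the ellipse, to all even quadratic polynomials, so it vanishes. This proves Eq. (6). By Eq. (A1), the coefficients of the profile are Lipschitz in $\varphi$. ∎

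## Appendix B: Proof of Theorem 1

We use the following result of Jerrard and Soner for $d=2$, and of Baldo, Jerrard, Orlandi, and Soner for $d=3$ (Ref. [19]; Theorem 2(i) and Remarks 2–4 of the second paper). Let

$$e_\epsilon(f)=\tfrac12|\nabla f|^2+(1-|f|^2)^2/(4\epsilon^2).$$

Suppose $\int e_\epsilon(f)\le CL^2$ on a bounded Lipschitz domain. Then, along a subsequence, $\mathbf j(f)/L$ converges weakly in $L^{4/3}$ to a field $\mathbf u\in L^2$ whose curl is a measure. For continuous weights $\rho\ge0$,

$$\liminf L^{-2}\int\rho|\nabla f|^2\ge\int\rho\,(|\mathbf u|^2+|\nabla\times\mathbf u|).\tag{B1}$$

**Step 1: splitting the energy.** We claim that

$$U\bar\rho+V_\epsilon-\mu=P+Z,\qquad P\ge0,\quad P\bar\rho=0,\quad\langle\!\langle Z^2\rangle\!\rangle=o(\epsilon^2L^2).\tag{B2}$$

For bounded $q$ we have $V_\epsilon-V=O(\epsilon^2L^2)$. In regime (A) the claim then follows from $|\hat U-1|\le C\sigma|\mathbf k|$, which gives $\langle\!\langle[(U-1)\bar\rho]^2\rangle\!\rangle=O(\epsilon^2)$.

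In regimes (B) and (C), $U$ is a contact term plus a principal-value kernel $\mathcal K$, with $|\mathcal K(x)|\le C\min(|x|^{-d},|x|^{-3})$. Hence $U\bar\rho$ is bounded. For $|q|$ above a large constant, the left side of Eq. (B2) is positive and we set $Z=0$.

For smaller $|q|$, compare $\bar\rho$ with the straight tube of profile $\rho_\varphi$ tangent at $\varphi$, and let $s$ be the coordinate along that tube. By Lemma 1 the difference is at most $C\min[1,(|s|+s^2)/\mathcal R]$. Its support has volume at most $Ct$ in a ball of radius $t\ge1$. Summing over dyadic shells gives

$$|U\bar\rho-U_\varphi\rho_\varphi|\le C\,\mathcal R^{-1}\ln\mathcal R=o(\epsilon L).$$

Taking $P=P_\varphi$ there proves the claim.

Since $\rho_\varphi$ is even, $\langle\!\langle\bar\rho\rangle\!\rangle=m$ exactly. For a normalized $\psi$, with $\delta=|\psi|^2-\bar\rho$, Eq. (B2) gives

$$\mathcal T[|\psi|^2]-\mathcal T[\bar\rho]=\int\big(P|\psi|^2+Z\delta+\tfrac12\delta\,U\delta\big).\tag{B3}$$

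**Step 2: upper bound.** For $t>0$, let

$$\vartheta(X_1,X_2,t)=\sum_{k\in\mathbb Z}e^{2\pi ikX_1-\pi(X_2-k)^2/t}.$$

Up to a positive factor this is a Jacobi theta function of $X_1-iX_2/t$, with simple zeros at $(\frac12,\frac12)+\mathbb Z^2$. It has period 1 in $X_1$, and it acquires the factor $e^{2\pi iX_1}$ when $X_2$ increases by 1. Therefore

$$d\arg\vartheta=2\pi X_2\,dX_1+\alpha_1dX_1+\alpha_2dX_2+\alpha_3dt,$$

with $\mathbb Z^2$-periodic $\alpha_i$. For $t$ in a compact set, $\alpha_3$ is bounded. At a displacement $(x_1,x_2)$ from the nearest zero,

$$(\alpha_1^2+t^2\alpha_2^2)^{1/2}\le(x_1^2+x_2^2/t^2)^{-1/2}+C .$$

Let $f=\min(1,|x|/\epsilon)\,\vartheta/|\vartheta|$. The average of $|f|^2(\alpha_1^2+t^2\alpha_2^2)$ over a unit cell is then at most $2\pi tL+C$.

Given a smooth $v(\varphi,q)$ and $\kappa>0$, substitute

$$X_1=\lfloor2\pi\mathcal R\sqrt L\rfloor\frac\varphi{2\pi}+Y_1,\qquad X_2=\frac{\sqrt L\,v}{2\pi}+Y_2,\qquad t=\frac{\sqrt{|\nabla_qv|^2+\kappa^2}}{2\pi}.$$

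The resulting $f$ is single valued on the ring. Its phase gradient is $Lv\,\mathbf e_\varphi+\alpha_1\nabla X_1+\alpha_2\nabla X_2+O(\sqrt L)$. Up to errors $O(\sqrt L/\mathcal R)$, $\nabla X_1=\sqrt L\,\mathbf e_\varphi$, while $\nabla X_2$ is transverse and of length at most $t\sqrt L$. Averaging over the shift $Y\in[0,1]^2$ gives, uniformly for bounded $q$,

$$\overline{|(\nabla-i\mathbf A)f|^2}\le L^2\big[(v-2\nu y)^2+|\nabla_qv|+\kappa+o(1)\big],\qquad\overline{(1-|f|^2)^2}\le C\epsilon^2 .$$

Take the trial state $\eta_0f$, with $\eta_0=\bar\rho/\sqrt{\bar\rho+\epsilon}$. Then $|\eta_0^2-\bar\rho|\le\epsilon$ and $P\eta_0=0$. Lemma 1 gives

$$\langle\!\langle|\nabla\eta_0|^2\rangle\!\rangle\le\langle\!\langle|\nabla\bar\rho|^2/(\bar\rho+\epsilon)\rangle\!\rangle=O(L).$$

Choose $Y$ so that the kinetic energy per unit length plus $L\epsilon^{-2}\langle\!\langle\delta^2\rangle\!\rangle$ is at most its average. Then $\langle\!\langle\delta^2\rangle\!\rangle=O(\epsilon^2L)$. Normalizing the state by a factor $1+O(\epsilon\sqrt L)$ preserves these estimates.

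Smooth functions suffice to approach $\langle I_\varphi[v_\varphi]\rangle$. At fixed $\varphi$, this follows by truncating, dilating, and mollifying $v_\varphi$, since $\rho_\varphi$ is nonincreasing along rays. Finitely many such functions are then joined by a partition of unity in $\varphi$, using the convexity of $I_\varphi$ and its continuity in $\varphi$ at fixed smooth $v$.

By Eq. (B3), every ground state therefore obeys

$$L^{-2}\Big\langle\!\!\Big\langle\tfrac12|(\nabla-i\mathbf A)\psi|^2+\frac{c\,\delta^2+P|\psi|^2}{\epsilon^2}\Big\rangle\!\!\Big\rangle\le\langle I_\varphi[v_\varphi]\rangle+o(1).\tag{B4}$$

This proves the statement on the density.

**Step 3: lower bound.** We show that

$$\liminf L^{-2}\Big\langle\!\!\Big\langle\tfrac12|(\nabla-i\mathbf A-iL\mathbf B)\psi|^2+\frac{c\,\delta^2}{\epsilon^2}\Big\rangle\!\!\Big\rangle\ge\Big\langle\min_v\tfrac12\int\rho_\varphi\big[(v-2\nu y-B_\varphi)^2+|\nabla_qv|\big]\Big\rangle .\tag{B5}$$

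Before taking the limit, the left side is the average over $\varphi$ of the same energy, per unit length, in the sector of arc length $\Lambda$ that starts at $\varphi$. By Fatou's lemma we may treat each $\varphi$ separately, along a subsequence on which that energy is bounded.

Apply Eq. (B1) to $f=\psi/\sqrt{\bar\rho}$ on compact subsets of $\{0<s<\Lambda,\ \rho_\varphi>0\}$, and exhaust this set. The limiting energy is at least

$$\frac1{2\Lambda}\int\rho_\varphi\big[(u_s-2\nu y-B_\varphi)^2+|\mathbf u_q-\mathbf B_q|^2+|\nabla\times\mathbf u|\big].$$

Choose $\zeta\in C_c^\infty(0,\Lambda)$ with $\int\zeta=1$, $0\le\zeta\le(1+\kappa)/\Lambda$, and $|\zeta'|\le C_\kappa/\Lambda^2$. For $v=\int\zeta u_s\,ds$,

$$\nabla_qv=\int\zeta\,(\nabla_qu_s-\partial_s\mathbf u_q)\,ds-\int\zeta'\mathbf u_q\,ds .$$

The first term is controlled by the curl. The second is absorbed by $|\mathbf u_q-\mathbf B_q|^2$, at a cost $C_\kappa/\Lambda$. Jensen's inequality controls $(v-2\nu y-B_\varphi)^2$. Letting $\Lambda\to\infty$ and then $\kappa\to0$ proves Eq. (B5).

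Strong convexity gives $I_\varphi[v]\ge I_\varphi[v_\varphi]+\frac12\int\rho_\varphi(v-v_\varphi)^2$. So the minimum in Eq. (B5) is at least $I_\varphi[v_\varphi]-\int\rho_\varphi B_\varphi(v_\varphi-2\nu y)$. Expanding the left side of Eq. (B5) in $\mathbf B$ and using Eq. (B4), we find

$$\limsup\langle\!\langle\mathbf B\cdot[\mathbf j(\psi)/L-\rho_\varphi v_\varphi\mathbf e_\varphi]\rangle\!\rangle\le\tfrac12\Big\langle\int\rho_\varphi|\mathbf B|^2\Big\rangle .$$

Replacing $\mathbf B$ by $t\mathbf B$ and letting $t\to\pm0$ proves Eq. (8). ∎

## Appendix C: Proof of Theorem 2

Let $\mathcal Q$ be a rectangle with sides of order one, let $\phi$ be a Lipschitz function vanishing on its boundary, and let $E=\int_{\mathcal Q}e_\epsilon(f)$. We use Jerrard's weighted Jacobian estimate (Ref. [20], Lemma 8, restated in Ref. [21]). It implies that for each $\kappa\in(1,2)$ there are $C,c>0$ such that

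$$\Big|\int\phi\,\nabla\times\mathbf j(f)\Big|\le\frac{2\kappa}{|\ln\epsilon|}\int|\phi|\,e_\epsilon(f)+C\epsilon^c(1+\|\phi\|_{W^{1,\infty}})^2(1+E).\tag{C1}$$

We also need a bound with no additive error.

**Lemma 2.** *There is $E_0>0$ such that, for small $\epsilon$ and $f\in C^1$, if $E\le E_0$ or if $f$ has no zero in $\mathcal Q$, then*

$$\Big|\int\phi\,\nabla\times\mathbf j(f)\Big|\le C\epsilon^{1/6}\|\nabla\phi\|_\infty E .$$

*Proof.* The bound $\int|\mathbf j|\le C(\sqrt E+\epsilon E)$ settles the case $E\ge\epsilon^{-1/3}$. Otherwise, choose a square grid of mesh $\sqrt\epsilon$ whose lines carry an energy at most $2E/\sqrt\epsilon$. A line on which $|f|$ drops below $\frac12$ carries at least $c/\epsilon$, so $|f|\ge\frac12$ on the grid.

The winding number around each complete square is zero, either because $f$ has no zeros or because its variation around the square is at most $C\sqrt{E_0}$. Let $\hat f=f/\max(|f|,\frac12)$. Then $\nabla\times\mathbf j(\hat f)$ is bounded by $4|\nabla f|^2$ and integrates to zero over each complete square. On incomplete squares $|\phi|\le C\sqrt\epsilon\|\nabla\phi\|_\infty$. So $\hat f$ contributes at most $C\sqrt\epsilon\|\nabla\phi\|_\infty E$. Finally, $|\mathbf j(f)-\mathbf j(\hat f)|\le C\epsilon\,e_\epsilon(f)$. ∎

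**Proof of (ii).** By continuity of $\nu_c$, $v_\varphi$ is nonconstant for all $\varphi$ near $\varphi_0$. So there is a smooth $\phi(\varphi,y)$, supported in the bulk and in the sector, with $\langle\int v_\varphi\partial_y\phi\,dy\rangle\ne0$. For $f=\psi/\sqrt{\bar\rho}$, Theorem 1 gives $|\langle\!\langle\phi\,\nabla\times\mathbf j(f)\rangle\!\rangle|\ge cL$. If $\psi$ had no zero near the support of $\phi$, a partition of unity, Lemma 2, and Eq. (B4) would bound this by $C\epsilon^{1/6}L^2$, a contradiction. ∎

**Proof of (i).** Fix a small $\epsilon$. Suppose that ground states with $\mathcal R\to\infty$ have zeros converging to a point of $\mathcal B$ at angle $\varphi$. We show that they converge to a state in a straight channel that cannot vanish. Steps 2 and 3 adapt the method of Ref. [21], and their constants are uniform on $\mathcal B$. In Steps 1 and 4, constants may depend on $\epsilon$, except in the bound on $\mu'-\mu$.

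*Step 1: the channel limit.* Let $\mu'$ be the chemical potential of the ground state. Testing the Gross-Pitaevskii equation with $\psi$ and using Eqs. (B2) and (B4) gives $\mu'-\mu=O(\epsilon L)$.

Let $s$ be the Cartesian coordinate along the tangent at the zero. Test the equation with $\chi^2\psi$, where $\chi=(1+|s-s_0|/\Lambda)^{-3/4}$ and $|s_0|\le\mathcal R/2$. The kernel of $\chi U\chi^{-1}-U$ is bounded by $|\mathcal K(x)|(|x|/\Lambda)^{3/4}$, whose integral is small for large $\Lambda$. The interaction term is therefore at least $c\int\chi^2|\psi|^4$. The negative terms are absorbed by it for bounded $y$, and by $V_\epsilon$ elsewhere. Hence

$$\int_{|s-s_0|<1}\big[|(\nabla-i\mathbf A)\psi|^2+(1+V)|\psi|^2+|\psi|^4\big]\le C,\tag{C2}$$

uniformly in $s_0$ and $\mathcal R$.

By elliptic regularity and the decay of $\mathcal K$, a subsequence converges in $C^1_{\rm loc}$. The limit, again called $\psi$, is defined on the $(y,s)$ plane, with $\mathbf A=2\nu Ly\,\mathbf e_s$. It obeys Eq. (C2) and has a zero.

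On the ring, a fixed local perturbation can be normalized by a factor $1+O(1/\mathcal R)$. By stationarity, this factor changes $\mathcal E-\epsilon^{-2}\mu'\int|\psi|^2$ by $O(1/\mathcal R)$. Thus the limit minimizes the latter functional under compactly supported perturbations. By density, it does so under all finite-energy perturbations supported in a bounded range of $s$.

*Step 2: the vortex-free profile.* Let $\eta(y)>0$ minimize

$$\int\Big[\frac{\epsilon^2}2\eta'^2+(\tilde V-\mu')\eta^2+\frac12\eta^2U_\varphi\eta^2\Big]dy,\qquad\tilde V=\tfrac12(1+3\Omega^2)y^2 .$$

This functional is strongly convex in $\eta^2$, so $\eta$ is unique and even. Comparison with $\rho_\varphi/\sqrt{\rho_\varphi+\epsilon}$ gives $\|\eta^2-\rho_\varphi\|_2\le C\epsilon L$. The translation argument of Eq. (A1) bounds $\eta^2$ in $H^1$. Hence $\|\eta^2-\rho_\varphi\|_\infty\le C\sqrt{\epsilon L}$.

The equation for $\eta$ is

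$$\tfrac12\epsilon^2\eta''=[(1+\beta)\eta^2+W_\epsilon]\eta,\qquad W_\epsilon=\tilde V-\mu'-\beta K*\eta^2 .$$

For $y\ge0$ we have $W_\epsilon\ge W-C\epsilon L$ and $W_\epsilon'\ge W'-C\epsilon L$. By Lemma 1, $W_\epsilon'>0$ for $y\ge y_e/2$. The function $p=\eta'/\eta$ satisfies

$$\tfrac12\epsilon^2(p''+2pp')=2(1+\beta)\eta^2p+W_\epsilon',$$

so it has no positive local maximum there. It is negative somewhere in $(y_e/2,3y_e/4)$, since $\rho_\varphi$ decreases strictly, and also at arbitrarily large $y$. Thus $\eta$ is nonincreasing for $y\ge3y_e/4$.

For $y\ge y_e+L^{-2}$ we have $W_\epsilon\ge cy^2/L^2$. The maximum principle then gives $\eta(y+t)\le\eta(y)e^{-cyt/(\epsilon L)}$ for $t\ge0$. With $F_\epsilon=\int_y^\infty y'\eta^2dy'$, these facts yield

$$\begin{aligned}&F_\epsilon\le CL^{-2}\eta^2&&(|y|\ge y_e-2L^{-2}),\\&F_\epsilon\le[\mathcal C_\varphi+o(1)]\,\eta^2,\quad\eta^2\ge cL^{-2}&&(|y|\le y_e-L^{-2}).\end{aligned}\tag{C3}$$

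*Step 3: coercivity.* Put $f=\psi/\eta$ and $\delta=|\psi|^2-\eta^2$. By the equation for $\eta$, as in the Lassoued-Mironescu identity [22], energy differences equal differences of

$$\int\Big[\frac12\eta^2|\nabla f|^2-2\nu Ly\,\eta^2j_s(f)+\frac{\delta\,U\delta}{2\epsilon^2}\Big].\tag{C4}$$

For integers $n$, let $\zeta_n=(1-|s-n|)_+$ and

$$D_n=\int_{|s-n|<1}(\eta^2|\nabla f|^2+\epsilon^{-2}\delta^2).$$

By Eq. (C2), $D_n$ is bounded in $n$. We claim that

$$2\nu L\Big|\int\zeta_nF_\epsilon\,\nabla\times\mathbf j(f)\Big|\le\frac{1-c}2\int\zeta_n\eta^2|\nabla f|^2+o(1)\,D_n,\tag{C5}$$

where $o(1)$ refers to $\epsilon\to0$. Split the integral with a cutoff $\theta(y)$ that falls linearly from 1 at $|y|=y_e-2L^{-2}$ to 0 at $|y|=y_e-L^{-2}$. The outer part is at most $CD_n/L$, by Eq. (C3) and $|\nabla\times\mathbf j|\le|\nabla f|^2$.

For the inner part take $\phi=\zeta_n\theta F_\epsilon$, and replace $\epsilon$ by $\epsilon L^2$ in $e_\epsilon$. Then $E\le CL^2D_n$. If $E\le E_0$, Lemma 2 gives $o(1)D_n$. If $E>E_0$, the error term in Eq. (C1) and the potential part of its main term contribute $o(1)D_n$. The gradient part is at most

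$$[4\nu\kappa\,\mathcal C_\varphi+o(1)]\,\frac12\int\zeta_n\eta^2|\nabla f|^2 .$$

Since $4\nu\mathcal C_\varphi=\nu/\nu_c<1$, choosing $\kappa$ close to 1 proves Eq. (C5).

*Step 4: rigidity.* For a large integer $T$, let $\Xi=\sum_{|n|\le T}\zeta_n$. Since $y\eta^2=-F_\epsilon'$,

$$\int\Xi\,y\eta^2j_s=\int\Xi F_\epsilon\,\nabla\times\mathbf j-\int\Xi'F_\epsilon\,j_y .$$

Compare $f$ with the function $\tilde f$ that equals $e^{i\alpha(s)}$ for $|s|\le T$, and $\Xi e^{i\alpha(\pm T)}+(1-\Xi)f$ for $\pm s\ge T$. Here $\alpha$ is linear, the two end phases are arbitrary, and $|\alpha'|\le\pi/T$. Because $\int y\eta^2dy=0$, the region $|s|\le T$ contributes $O(1/T)$ to the energy (C4) of $\tilde f$. Minimality, Eq. (C5), and $U\ge c$ give

$$c\sum_{|n|<T}D_n\le C/T+\mathcal J_T .$$

The remainder $\mathcal J_T$ collects the terms of $f$ and $\tilde f$ in the strips $T<|s|<T+1$, and the interactions across $|s|=T+1$.

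Let $d_n$ be the sum of the $L^1$ and $L^2$ norms of $\delta$ on the $n$th unit strip. Two distinct strips interact by at most $Cd_nd_{n'}/|n-n'|^3$, and likewise for $\tilde f$. The sum of $|n-n'|^{-3}$ over pairs on opposite sides of a cut converges. By Eq. (C2), $\mathcal J_T\le C$. Hence $\sum_nD_n<\infty$, and $D_n\to0$ as $|n|\to\infty$.

By Eq. (C2), the translates of $\psi$ to the end strips are compact in $L^2\cap L^4$. Every limit has $\nabla f=0$ and $|f|=1$. We can therefore choose the end phases so that $\psi-e^{i\alpha(\pm T)}\eta\to0$ on those strips. The strip terms then tend to zero. So do the interactions, by $d_n\to0$ and dominated convergence.

Thus $\mathcal J_T\to0$, and $D_n=0$ for all $n$. This gives $|\psi|=\eta>0$, contradicting the zero found in Step 1. ∎
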